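\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\diag{diag}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Marcus--de Oliveira Conjecture\\ up to an Absolute Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcus and de Oliveira conjectured that the determinant of a sum of two normal
matrices lies in the convex hull of the products obtained by matching their
eigenvalues. We prove that it always lies in a dilate of this polygon about its
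centroid, by a factor that depends neither on the matrices nor on their order.
The conjecture itself asks for the factor one and remains open. We also bound
the distance from the determinant to the polygon, uniformly in the order, by an
expression that is quadratic in the diameter of the polygon.
\end{abstract}

\section{Introduction}

Two normal $n\times n$ matrices $A$ and $B$, with eigenvalues $a_1,\dots,a_n$
and $b_1,\dots,b_n$, determine the $n!$ complex numbers
\[ z_\sigma=\prod_{i=1}^n(a_i+b_{\sigma(i)}),\qquad \sigma\in S_n . \]
Their convex hull $P$ is called the \emph{permutation polygon}. Marcus
\cite{Marcus} and de Oliveira \cite{Oliveira} conjectured that
$\det(A+B)\in P$. In other words, there should be real numbers $t_\sigma$ with
\begin{equation}\label{eq:affine}
\det(A+B)=\sum_\sigma t_\sigma z_\sigma,\qquad \sum_\sigma t_\sigma=1
\end{equation}
and $\sum|t_\sigma|=1$. Huang has recently proved this when one of the two
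spectra lies on a circle or a line \cite{Huang}, and a proof for $n=4$ has been
announced by Zheng \cite{Zheng}. For arbitrary spectra there are explicit real
solutions of (\ref{eq:affine}), but the evident bound on $\sum|t_\sigma|$ for
them grows faster than exponentially in $n$.

We prove that for all $n$ and all normal $A$ and $B$ there is a real solution of
(\ref{eq:affine}) with
\[ \sum_\sigma|t_\sigma|\leq C, \]
where $C$ is an absolute constant (Theorem \ref{thm:main}). Geometrically, the
range of the determinant lies in a fixed dilate of $P$, however thin $P$ may be
and wherever it is placed. We know of no earlier bound of this kind for general
spectra. Our constant is large and we do not obtain $C=1$, so the result falls
short of the full conjecture. As a complement we show that the distance from
$\det(A+B)$ to $P$ is at most an absolute multiple of
$(\operatorname{diam}P)^2/\max|z_\sigma|$ (Theorem \ref{thm:quadratic}).

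The proof starts from a real structure. The determinant does not change when the
matrix of eigenvectors is conjugated, which makes it the average of the
$z_\sigma$ for a real signed measure on $S_n$. Hadamard's inequality bounds this
average on a much larger class of functions. Inside that class we can deform
holomorphically, and the Schwarz lemma then converts bounds on the modulus into
bounds on the distance to a line.

Throughout, $X\lesssim Y$ means $X\leq CY$ for an absolute constant $C$. We
write $\I=\sqrt{-1}$, and $\Log$ for the principal logarithm.

\section{The determinant as a real average over permutations}

For a function $f:S_n\to\mathbb{C}$ we put $\|f\|_\infty=\max|f(\sigma)|$.

\begin{definition}
The \emph{product function} of a complex $n\times n$ matrix $K$ and the
\emph{linear function} of a complex $n\times n$ matrix $L$ are
\[ z_K(\sigma)=\prod_iK_{i\sigma(i)},\qquad
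   \ell_L(\sigma)=\sum_iL_{i\sigma(i)} . \]
\end{definition}

Product functions are closed under multiplication, scalar multiplication and
complex conjugation, and the exponential of a linear function is a product
function. For a unitary matrix $U=(u_{ij})$ we define
\[ \lambda_\sigma=\re\frac{\sgn(\sigma)z_U(\sigma)}{\det U},\qquad
   \E_Uf=\sum_\sigma\lambda_\sigma f(\sigma). \]
The weights $\lambda_\sigma$ are real with sum $1$, but they may be negative.
With $\circ$ for the entrywise product, we have
\begin{equation}\label{eq:E}
\E_Uz_K=\frac12\left(\frac{\det(K\circ U)}{\det U}
        +\frac{\det(K\circ\overline U)}{\det\overline U}\right).
\end{equation}

\begin{proposition}\label{prop:E}
Let $U$ be unitary.
\begin{enumerate}
\item[(a)] If $A=\diag(a)$, $B=U\diag(b)U^*$ and $K_{ij}=a_i+b_j$, then
$\det(A+B)=\E_Uz_K$.
\item[(b)] For every complex matrix $K$ we have $|\E_Uz_K|\leq\|z_K\|_\infty$.
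\item[(c)] For every complex matrix $L$ we have
$\E_U\ell_L=\sum_{i,j}|u_{ij}|^2L_{ij}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) we have $(A+B)U=K\circ U$, so the first quotient in (\ref{eq:E}) is
$\det(A+B)$. The transpose of $A+B$ is $A+\overline U\diag(b)\overline U^*$, so
the second quotient has the same value.

In (b) we may assume by continuity that $K$ has no zero entry. We use
Egerv\'ary's duality theorem for the assignment problem
\cite[Ch.~17]{Schrijver}: for a real matrix $(c_{ij})$ there are real
$\varphi_i,\psi_j$ with $c_{ij}\leq\varphi_i+\psi_j$ and
$\sum\varphi_i+\sum\psi_j=\max_\sigma\sum c_{i\sigma(i)}$. Applied to
$\log|K_{ij}|$, it gives positive $r_i,s_j$ with $|K_{ij}|\leq r_is_j$ and
$\prod r_i\prod s_j=\|z_K\|_\infty$. The rows of the matrix
$(u_{ij}K_{ij}/r_is_j)$ have length at most $1$, so Hadamard's inequality gives
$|\det(K\circ U)|\leq\|z_K\|_\infty$. The same holds for $\overline U$.

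For (c), Cramer's rule gives
$\sum_{\sigma(i)=j}\lambda_\sigma=\re(u_{ij}(U^{-1})_{ji})=|u_{ij}|^2$.
\end{proof}

We claim no novelty for this proposition, nor for its consequence
$|\det(A+B)|\leq\max|z_\sigma|$. The formula $\det(K\circ U)/\det U$ is a
standard tool in the subject, see \cite[Lemma 3.1]{Huang}. Weights that depend
only on $U$ were studied by Merikoski and Virtanen \cite{MV}, and Drury showed
that already for $n=4$ such weights cannot always be chosen nonnegative
\cite{Drury92}. For the weights above one has
$\sum|\lambda_\sigma|\leq\prod_i\sum_j|u_{ij}|\leq n^{n/2}$, which is the
evident bound mentioned in the introduction.

\section{Product functions}

We next package Proposition \ref{prop:E}(b) into a norm, of the kind familiar
from the tensor algebras of Varopoulos \cite{Varopoulos}.

\begin{definition}
For $f:S_n\to\mathbb{C}$, let $\|f\|$ be the infimum of $\sum_k\|p_k\|_\infty$
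over all ways of writing $f$ as a finite sum of product functions $p_k$.
\end{definition}

The indicator of a single permutation is a product function, so $\|f\|$ is
finite. It is a norm, it agrees with $\|\cdot\|_\infty$ on product functions,
and
\[ \|f\|_\infty\leq\|f\|,\qquad \|fg\|\leq\|f\|\,\|g\|,\qquad
   \|\overline f\|=\|f\|,\qquad |\E_Uf|\leq\|f\| . \]
In particular power series can be estimated term by term. We shall also use the
Schwarz lemma in the following form. If $s\mapsto f_s$ is entire and divisible
by $s^k$, and $\|f_s\|\leq M$ for $|s|\leq r$ with $r\geq1$, then
$\|f_1\|\leq Mr^{-k}$.

A linear function $\ell\neq0$ is the derivative at $s=0$ of the product function
$e^{s\ell}$. Cauchy's estimate on the circle $|s|=1/\|\ell\|_\infty$ therefore
gives
\begin{equation}\label{eq:linear}
\|\ell\|\leq e\,\|\ell\|_\infty .
\end{equation}

\subsection*{Logarithms}

\begin{definition}
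A matrix $K$ is \emph{normalized} if it has no zero entry, all $K_{ii}=1$, and
$\|z_K\|_\infty=1$.
\end{definition}

A matrix without zero entries can be normalized by permuting its columns and
scaling its rows. A diagonal similarity $K_{ij}\mapsto g_iK_{ij}/g_j$ changes
neither $z_K$, nor the diagonal, nor the rank, and we shall apply such
similarities freely. For $J\subset\{1,\dots,n\}$, let $S_J$ be the group of
permutations that fix every index outside $J$.

\begin{proposition}\label{prop:log}
Let $K$ be normalized, $o\in J$ and $0\leq\eta\leq1/10$. Suppose that
$|z_K(\pi)-1|\leq\eta$ for all $\pi\in S_J$ that move at most three indices.
Then, after a diagonal similarity,
\[ K_{ij}=\exp L_{ij},\qquad |L_{ij}|\leq4\eta\qquad(i,j\in J), \]
where the matrix $L$ vanishes outside $J\times J$, on the diagonal and in row
$o$. If the hypothesis holds for all $\pi\in S_J$, then $\ell_L=\Log z_K$ on
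$S_J$.
\end{proposition}

\begin{proof}
Arrange that $K_{oj}=1$ for $j\in J$. For distinct $o,i,j\in J$ we then have
$K_{io}=z_K((o\,i))$ and $K_{ij}=z_K((o\,i\,j))/z_K((o\,j))$. Take principal
logarithms of these values of $z_K$, each of which has modulus at most $2\eta$.
For the last claim, $\ell_L-\Log z_K$ takes values in $2\pi\I\mathbb{Z}$ on
$S_J$ and vanishes at the identity. Under multiplication by a transposition it
changes by at most $20\eta\leq2$, so it vanishes on $S_J$.
\end{proof}

\begin{proposition}\label{prop:extend}
Suppose that $J$ omits at most three indices, and that $L$ vanishes outside
$J\times J$, on the diagonal and in a row $o\in J$. Then
$\|\ell_L\|\lesssim M$, where $M=\max_{\pi\in S_J}|\ell_L(\pi)|$.
\end{proposition}

\begin{proof}
We have $L_{io}=\ell_L((o\,i))$ and $L_{ij}=\ell_L((o\,i\,j))-\ell_L((o\,j))$,
so all $|L_{ij}|\leq2M$. For $\sigma\in S_n$, the pairs $(i,\sigma(i))$ that lie
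in $J\times J$ can be completed to a permutation of $J$ by adding at most three
pairs. Hence $\|\ell_L\|_\infty\leq7M$, and (\ref{eq:linear}) applies.
\end{proof}

Let $K$ be normalized and put $D=\|z_K-1\|_\infty\leq2$. If $D\leq1/10$, the two
propositions with $J=\{1,\dots,n\}$ show that $z_K=e^\ell$ for a linear function
$\ell$ with $\|\ell\|\lesssim D$. Since $\|z_K-1\|\leq2$ in any case, we always
have
\begin{equation}\label{eq:diam}
\|z_K-1\|\lesssim D .
\end{equation}

\subsection*{Functions of a few rows and columns}

The next proof combines two standard devices, decoupling by a random colouring
and interpolation at points of maximal volume.

\begin{proposition}\label{prop:core}
Suppose that $J$ omits at most three indices. If $f$ is a linear combination of
three product functions whose matrices have all entries equal to $1$ on
$J\times J$, then $\|f\|\lesssim\|f\|_\infty$.
\end{proposition}

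\begin{proof}
Let $S$ be the complement of $J$. The \emph{pattern} of $\sigma$ is the set of
pairs $(i,\sigma(i))$ that lie in $S\times S$. There are at most $34$ patterns,
so it suffices to bound $\|f1_\Gamma\|$, where $1_\Gamma$ is the indicator of
having a given pattern $\Gamma$.

Let $i_1,\dots,i_r$ be the rows and $j_1,\dots,j_r$ the columns in $S$ that
$\Gamma$ does not use, so that $r\leq3$. If $r=0$, then $f1_\Gamma$ is a product
function. Otherwise, for $\sigma$ with pattern $\Gamma$ put $y_t=\sigma(i_t)$
and $y_{r+t}=\sigma^{-1}(j_t)$. Then
\[ f(\sigma)=F(y)=\sum_{k=1}^3c_k\prod_{t=1}^{2r}\phi_{k,t}(y_t) \]
for certain constants $c_k$ and functions $\phi_{k,t}$ on $J$. A point
$y\in J^{2r}$ comes from such a $\sigma$ exactly when its first $r$ coordinates
are distinct and its last $r$ coordinates are distinct.

Choose two independent, uniformly random maps $\chi,\chi':J\to\{1,\dots,r\}$.
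Put $Y_t=\chi^{-1}(t)$, $Y_{r+t}=\chi'^{-1}(t)$ and
$Y=Y_1\times\dots\times Y_{2r}$. Every point of $Y$ comes from a permutation, so
$|F|\leq\|f\|_\infty$ on $Y$. Every $y$ that comes from a permutation lies in
$Y$ with probability $r^{-2r}$. Thus $f1_\Gamma$ is $r^{2r}$ times the mean of
the functions $f1_\Gamma1_{y\in Y}$, and it suffices to bound each of these.

For each $t$, the restrictions of the $\phi_{k,t}$ to $Y_t$ span a space of
dimension $d_t\leq3$. Choose $d_t$ points $y_{t,m}\in Y_t$ at which the
evaluation determinant of this space has maximal modulus. By Cramer's rule the
corresponding Lagrange functions $v_{t,m}$ are bounded by $1$ on $Y_t$.
Interpolating in each variable gives
\[ F(y)=\sum_{m_1,\dots,m_{2r}}F(y_{1,m_1},\dots,y_{2r,m_{2r}})
        \prod_tv_{t,m_t}(y_t)\qquad(y\in Y). \]
There are at most $3^6$ terms. After multiplication by $1_\Gamma1_{y\in Y}$,
each of them is a product function of $\sigma$ bounded by $\|f\|_\infty$.
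\end{proof}

\section{The strip theorem}

If all values of a product function lie in a strip, one can ask whether their
signed distance to its middle line is small in the norm $\|\cdot\|$ as well. Our
central result says that this is so for matrices of rank two.

\begin{theorem}\label{thm:strip}
There is an absolute constant $C_0$ such that
\[ \|\re(\omega z_K)-\gamma\|\leq C_0\,\|\re(\omega z_K)-\gamma\|_\infty \]
for all $n$, all $n\times n$ matrices $K$ of rank at most two, all
$\omega\in\mathbb{C}$ and all $\gamma\in\mathbb{R}$.
\end{theorem}

The proof occupies Sections \ref{sec:real} and \ref{sec:general}. We first
derive the result on determinants.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For normal
matrices $A$ and $B$ of any order there are real numbers $t_\sigma$ such that
\[ \det(A+B)=\sum_\sigma t_\sigma z_\sigma,\qquad\sum_\sigma t_\sigma=1,\qquad
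   \sum_\sigma|t_\sigma|\leq C . \]
Consequently $\det(A+B)\in m+2C(P-m)$, where $m$ is the centroid of $P$.
\end{theorem}

\begin{proof}
We may take $A$, $B$, $U$ and $K$ as in Proposition \ref{prop:E}(a), and then
$K$ has rank at most two. Given $\omega\in\mathbb{C}$, write the interval
$\re(\omega P)$ as $[\gamma-\delta,\gamma+\delta]$. Since $\E_U$ is real and
$\E_U1=1$, Theorem \ref{thm:strip} gives
\[ |\re(\omega\det(A+B))-\gamma|=|\E_U(\re(\omega z_K)-\gamma)|\leq C_0\delta. \]
Fix $z_0\in P$. The maximum of $\re(\omega\,\cdot)$ on $P-P$ is $2\delta$, and
$\omega$ is arbitrary. Hence
\[ \det(A+B)-z_0\in\tfrac12(C_0+1)(P-P), \]
which is the first claim with $C=C_0+2$. The second follows from Minkowski's
inclusion $-(P-m)\subset2(P-m)$, valid for every compact convex set in the plane
\cite{BF}. If $P$ is a segment or a point, then $m$ is its midpoint.
\end{proof}

In particular, the convex hull of all values $\det(A+VBV^*)$ with $V$ unitary
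has the same area as $P$, and the same width in every direction, up to absolute
factors.

For comparison we recall the main cases in which $C=1$ is known. Fiedler settled
the Hermitian case in 1971 \cite{Fiedler}, and Bebiano, Merikoski and da
Provid\^encia the orders $n\leq3$ \cite{BMP}. Drury treated two spectra that
each lie on a circle or a line \cite{Drury06,Drury07}, and Huang removed this
condition from one of the two \cite{Huang}. Huang's proof analyses stationary
points on the unitary orbit, and he explains why it breaks down when neither
spectrum lies on a circle or a line. Our argument uses none of these results.

When $P$ is small compared with its distance from the origin, a much shorter
argument gives additional information.

\begin{theorem}\label{thm:quadratic}
If $A$ and $B$ are normal and $R=\max|z_\sigma|>0$, then
\[ \operatorname{dist}(\det(A+B),P)\lesssim(\operatorname{diam}P)^2/R . \]
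\end{theorem}

\begin{proof}
By continuity we may assume that all $a_i+b_j\neq0$. Number the $b_j$ so that
$|z_{\mathrm{id}}|=R$, and let $K$ be the normalized matrix
$(a_i+b_j)/(a_i+b_i)$. Put $D=\|z_K-1\|_\infty\leq\operatorname{diam}P/R$. We
must find a convex combination of the values of $z_K$ within $O(D^2)$ of
$\E_Uz_K$. For $D>1/10$ this is clear from $|\E_Uz_K|\leq1$. Otherwise
$z_K=e^\ell$ with $\|\ell\|\lesssim D$, so $\|z_K-1-\ell\|\lesssim D^2$. By
Birkhoff's theorem, the doubly stochastic matrix $(|u_{ij}|^2)$ is the mean of
the permutation matrices for some probability measure on $S_n$. By Proposition
\ref{prop:E}(c), the mean of $1+\ell$ for this measure is $\E_U(1+\ell)$. Hence
the mean of $z_K$ is within $O(D^2)$ of $\E_Uz_K$.
\end{proof}

\section{Strips around the real axis}\label{sec:real}

This section contains the special case of Theorem \ref{thm:strip} in which the
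hypothesis on the rank is used.

\begin{theorem}\label{thm:real}
If $K$ is normalized and has rank at most two, then
$\|\im z_K\|\lesssim\|\im z_K\|_\infty$.
\end{theorem}

Put $\delta=\|\im z_K\|_\infty$. Since $\|\im z_K\|\leq1$, we may assume that
$\delta$ is positive and smaller than any absolute constant we need.

We regard $K_{ij}$ as the weight of an edge from $i$ to $j$ in a complete
directed graph. The weight $\wt(W)$ of a walk $W$ is the product of the weights
of its edges. Paths and cycles have no repeated vertices. The weight of a cycle
is a value of $z_K$, so it has modulus at most $1$ and imaginary part at most
$\delta$ in modulus. Hence, if the edges of a closed walk $W$ split into at most
$k$ cycles, then
\begin{equation}\label{eq:closed}
|\wt(W)|\leq1,\qquad|\im\wt(W)|\leq k\delta .
\end{equation}
This applies to every closed walk of length at most $k$. We shall combine it
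with the elementary inequality
\begin{equation}\label{eq:divide}
|\im x|\leq\frac{|\im(xy)|+|x|\,|\im y|}{|y|}\qquad(x,y\in\mathbb{C},\ y\neq0).
\end{equation}

\subsection*{An almost real form of the matrix}

\begin{proposition}\label{prop:classes}
After a diagonal similarity, all $|K_{ij}|\leq1$, and the indices can be divided
into one or two classes with the following properties.
\begin{enumerate}
\item[(a)] If $i$ and $j$ lie in the same class, then
$|\im K_{ij}|\lesssim\delta$. Moreover there is a walk $W$ from $j$ to $i$, of
length at most $9$, with $|\wt(W)|\gtrsim1$ and $|\im\wt(W)|\lesssim\delta$.
\item[(b)] If there are two classes, then there is an $\eta$ with
$0<\eta<1/100$ such that $|K_{ij}|\leq25\eta$ and
$|\im K_{ij}|\lesssim\delta/\eta$ whenever $i$ and $j$ lie in different classes.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m(i,j)$ be the largest modulus of the weight of a walk from $i$ to $j$. It
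exists by (\ref{eq:closed}), and
\[ m(1,i)|K_{ij}|\leq m(1,j),\qquad|K_{ij}|\,m(j,1)\leq m(i,1). \]
Apply the similarity with $g_i=(m(1,i)/m(i,1))^{1/2}$. Multiplying the two
inequalities shows that afterwards all $|K_{ij}|\leq1$. We then also have
$m(1,i)=m(i,1)$ for all $i$.

Call two indices \emph{close} if they lie on a common cycle of length at most
three whose weight has modulus at least $1/5$. Every principal minor of order
three vanishes, so for distinct $i,j,k$ we have
\[ 1=K_{ij}K_{ji}+K_{ik}K_{ki}+K_{jk}K_{kj}
     -K_{ij}K_{jk}K_{ki}-K_{ik}K_{kj}K_{ji}. \]
Hence among any three indices two are close. Let $I_1$ consist of $o_1=1$ and
the indices close to it, and let $I_2$ be its complement. Any two elements of
$I_2$ are close. If $I_2$ is not empty, we fix $o_2\in I_2$. For $i\in I_\alpha$
we can now choose walks $W_i$ from $o_\alpha$ to $i$ and $W_i'$ from $i$ to
$o_\alpha$, of length at most two and with weights of modulus at least $1/5$.
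For $i=o_\alpha$ we take empty walks.

If $I_2$ is not empty, put $\eta=m(o_1,o_2)=m(o_2,o_1)\in(0,1]$. For $i$ and $j$
in different sets $I_\alpha$, the walk $W_i(i,j)W_j'$ shows that
$|K_{ij}|\leq25\eta$. An optimal walk from $o_1$ to $o_2$ contains an edge from
$I_1$ to $I_2$, whose weight has modulus at least $\eta$. This edge yields a
walk $V$ from $o_1$ to $o_2$, of length at most five, with
$|\wt(V)|\geq\eta/25$. In the same way we get such a walk $V'$ from $o_2$ to
$o_1$.

By a further similarity with $|g_i|=1$ we make the weights of $V$ and of all
$W_i$ positive: take $g_{o_1}=1$, then choose $g_{o_2}$, and then the other
$g_i$. Applying (\ref{eq:closed}) to $W_jW_j'$ and to $VV'$ gives
\[ |\im\wt(W_j')|\lesssim\delta,\qquad|\im\wt(V')|\lesssim\delta/\eta . \]
We estimate $x=K_{ij}$ by (\ref{eq:closed}) and (\ref{eq:divide}) in three
cases.
\begin{itemize}
\item If $i,j\in I_\alpha$, use the closed walk $W_i(i,j)W_j'$ and
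$y=\wt(W_j')$. This gives $|\im x|\lesssim\delta$.
\item If $i\in I_1$ and $j\in I_2$, use $W_i(i,j)W_j'V'$ and $y=\wt(W_j'V')$.
Here $|\im(xy)|\lesssim\delta$, $|x|\lesssim\eta$, $|y|\gtrsim\eta$ and
$|\im y|\lesssim\delta/\eta$. This gives $|\im x|\lesssim\delta/\eta$.
\item If $i\in I_2$ and $j\in I_1$, use $VW_i(i,j)W_j'$ and $y=\wt(W_j')$. Here
$|\im(xy)|\lesssim\delta/\eta$, which gives $|\im x|\lesssim\delta/\eta$.
\end{itemize}
If $I_2$ is empty or $\eta\geq1/100$, we put all indices in a single class.
Otherwise the classes are $I_1$ and $I_2$. The walk in (a) is $W_j'W_i$, with
$V$ or $V'$ inserted in the middle when $i$ and $j$ lie in different sets
$I_\alpha$.
\end{proof}

We fix this form of $K$. An edge is \emph{inner} if its ends lie in the same
class, and \emph{crossing} otherwise. An inner edge is \emph{strong} if
$|K_{ij}|\geq1/2$. For a strong edge we can write
\[ K_{ij}=\pm\exp(-h_{ij}+\I\theta_{ij}),\qquad
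   0\leq h_{ij}\leq\log2,\qquad|\theta_{ij}|\lesssim\delta . \]
For a set $\Gamma$ of strong edges, its \emph{cost} $h(\Gamma)$ and its
\emph{phase} $\theta(\Gamma)$ are the sums of these numbers over $\Gamma$. The
bound on $\im z_K$ only gives a bound on the phase that is exponential in the
cost. The next proposition improves it to a linear bound.

\begin{proposition}\label{prop:phase}
If a set $\Gamma$ of strong edges is a vertex-disjoint union of cycles and of at
most $N$ paths, then
\[ |\theta(\Gamma)|\lesssim\delta\,(1+N+h(\Gamma)). \]
\end{proposition}

\begin{proof}
We shall twice use the following observation. Suppose that a real sequence
starts at $0$, that its steps are $O(\delta)$, and that the sines of its terms
are $O(\delta)$. Since $\delta$ is small, the sequence cannot pass from one
multiple of $\pi$ to the next, so all its terms are $O(\delta)$.

First let $\Gamma$ be a path of cost at most $2$. Its ends lie in the same
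class, so we can close it by a walk $W$ from Proposition \ref{prop:classes}(a).
When the resulting closed walk is split into cycles, each cycle uses an edge of
$W$, so there are at most nine of them. By (\ref{eq:closed}) and
(\ref{eq:divide}) we get $|\im\wt(\Gamma)|\lesssim\delta$, and therefore
$|\sin\theta(\Gamma)|\lesssim\delta$. The same holds for all initial parts of
$\Gamma$, so $|\theta(\Gamma)|\lesssim\delta$ by the observation.

An arbitrary path can be cut into at most $1+h(\Gamma)$ paths of cost at most
$2$, and a cycle is a path together with one more edge. Thus
\begin{equation}\label{eq:single}
|\theta(\Gamma)|\lesssim\delta\,(1+h(\Gamma))
\end{equation}
for a single path or cycle.

Next let $\Gamma$ be a union of disjoint cycles of total cost at most $2$. The
product of the weights of any subfamily is a value of $z_K$, so the sine of its
phase is at most $e^2\delta$ in modulus. Add the cycles one at a time. By
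(\ref{eq:single}) and the observation, $|\theta(\Gamma)|\lesssim\delta$.

In general, apply (\ref{eq:single}) to the paths and to the cycles of cost at
least $1$. The remaining cycles can be collected into at most $1+h(\Gamma)$
families of total cost at most $2$, to which the previous paragraph applies.
\end{proof}

\subsection*{Two deformations}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We first make the inner entries real. For $s\in\mathbb{C}$ define $K(s)$ by
\[ K(s)_{ij}=\begin{cases}
\pm\exp(-h_{ij}+\I s\theta_{ij})&\text{on strong edges},\\
\re K_{ij}+\I s\im K_{ij}&\text{on the other inner edges},\\
K_{ij}&\text{on crossing edges}.
\end{cases} \]
Then $K(1)=K$, while the inner entries of $K(0)$ are real and of modulus at most
$1$. Let $|s|\leq\kappa/\delta$, with $\kappa>0$ a small absolute constant. Then
$|K(s)_{ij}|\leq3/4$ on every edge that is not strong.

Suppose that $N$ of the edges $(i,\sigma(i))$ of a permutation $\sigma$ are not
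strong. Its strong edges form a disjoint union $\Gamma$ of cycles and of at most
$N$ paths. By Proposition \ref{prop:phase} there is an absolute constant $C_1$
with
\[ |z_{K(s)}(\sigma)|\leq(3/4)^N
   \exp\bigl(-h(\Gamma)+C_1\kappa\,(1+N+h(\Gamma))\bigr). \]
This is at most $2$ if $\kappa$ is small enough. Hence $\|z_{K(s)}\|\leq2$ for
$|s|\leq\kappa/\delta$, and the Schwarz lemma gives
\begin{equation}\label{eq:first}
\|z_K-z_{K(0)}\|\lesssim\delta .
\end{equation}
If there is only one class, then $z_{K(0)}$ is real and we are done.

Suppose that there are two classes. Let $G(t,s)$ be the product function of the
matrix with the same inner entries as $K(0)$ and with crossing entries
\[ t\,(\re K_{ij}+\I s\im K_{ij}). \]
Then $G(1,1)=z_{K(0)}$, and the functions $G(0,1)$ and $G(1,0)$ are real. Every
permutation uses an even number of crossing edges, so $G$ is even in $t$. Put
\[ r=\frac1{50\eta}\geq1,\qquad\rho=\frac{\kappa'\eta^2}{\delta}, \]
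where the absolute constant $\kappa'>0$ is so small that
$r\rho\,|\im K_{ij}|\leq1/2$ on crossing edges. This is possible by Proposition
\ref{prop:classes}(b), which also gives $r|K_{ij}|\leq1/2$ on these edges.

If $\rho\leq1$, then $\eta^2\lesssim\delta$. For $|t|\leq r$ all entries
defining $G(t,1)$ have modulus at most $1$, so $\|G(t,1)\|\leq1$. Since
$G(t,1)-G(0,1)$ is divisible by $t^2$, we obtain
\[ \|G(1,1)-G(0,1)\|\leq2r^{-2}\lesssim\delta . \]
If $\rho>1$, then in the same way $\|G(t,s)\|\leq1$ for $|t|\leq r$ and
$|s|\leq\rho$. The difference $G(t,s)-G(t,0)$ is divisible by $t^2s$, so the
Schwarz lemma in each variable gives
\[ \|G(1,1)-G(1,0)\|\leq2r^{-2}\rho^{-1}\lesssim\delta . \]
In both cases $z_{K(0)}$ is within $O(\delta)$ of a real function in the norm
$\|\cdot\|$. Together with (\ref{eq:first}) this proves the theorem.
\end{proof}

\section{Strips in general position}\label{sec:general}

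For fixed $n$ both sides of the inequality in Theorem \ref{thm:strip} are
continuous in $K$, and matrices without zero entries are dense among those of
rank at most two. Permuting the columns of $K$ preserves both norms, and a
scaling of the rows can be absorbed in $\omega$. So we may assume that $K$ is
normalized. Subtracting from $\re(\omega z_K)-\gamma$ its value at the identity
only changes the constant in the theorem, and the inequality is homogeneous. It
is therefore enough to prove
\begin{equation}\label{eq:goal}
\|w\|\lesssim\delta,\qquad\text{where}\quad
w=\re\bigl(\omega(z-1)\bigr),\quad\delta=\|w\|_\infty ,
\end{equation}
for $z=z_K$ and $|\omega|=1$. From now on we write $\omega=\gamma+\I\beta$ with
$\gamma,\beta$ real, and $D=\|z-1\|_\infty\leq2$. We may assume that $D>0$.

\subsection*{Reduction to three indices}

A line that misses the origin is not closed under multiplication. This severely
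restricts a product function with values near such a line.

\begin{proposition}\label{prop:disjoint}
If $\tau$ and $\pi$ move disjoint sets of indices, then
\[ |\gamma|\,|z(\tau)-1|\,|z(\pi)-1|\leq11\delta . \]
\end{proposition}

\begin{proof}
Write $\omega(z(\tau)-1)=w(\tau)+\I u$ and $\omega(z(\pi)-1)=w(\pi)+\I v$. Both
numbers have modulus at most $2$, so their product is $-uv+\epsilon$ with
$|\epsilon|\leq4\delta$. Since $z(\tau\pi)=z(\tau)z(\pi)$, we have
\[ \re\bigl(\overline\omega(-uv+\epsilon)\bigr)=w(\tau\pi)-w(\tau)-w(\pi). \]
Hence $|\gamma uv|\leq7\delta$, and $|\gamma|\,|-uv+\epsilon|\leq11\delta$.
\end{proof}

\begin{proposition}\label{prop:three}
There is a set $J$, omitting at most three indices, such that the number
$\eta=\max_{\pi\in S_J}|z(\pi)-1|$ satisfies
\begin{equation}\label{eq:three}
|\gamma|\,D\,\eta\leq10^5\,\delta .
\end{equation}
\end{proposition}

\begin{proof}
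If some $\tau$ moves at most three indices and has $|z(\tau)-1|\geq D/256$, we
let $J$ be the set of its fixed points and apply Proposition
\ref{prop:disjoint}.

Otherwise Proposition \ref{prop:log} allows us to assume that
$K_{ij}=\exp L_{ij}$ with $|L_{ij}|\leq D/64$ for all $i,j$. Choose $\sigma$
with $|z(\sigma)-1|=D$. Then $|\ell_L(\sigma)|\geq\log(1+D)\geq D/2$. List the
edges of $\sigma$ cycle by cycle, in their order along each cycle. Let
$\Gamma_1$ be the shortest initial segment of the list on which the sum of the
$L_{ij}$ has modulus at least $D/8$. This modulus is at most $9D/64$, so the
rest of the list also has such a shortest initial segment $\Gamma_2$, with the
same upper bound.

Each $\Gamma_k$ consists of whole cycles and at most two paths. Redirect the
last edge of each of these paths to the first vertex of that path. We obtain a
permutation $\tau_k$ of the initial vertices of the edges in $\Gamma_k$, and the
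sum changes by at most $D/16$. Thus $\tau_1$ and $\tau_2$ move disjoint sets,
and
\[ D/16\leq|\ell_L(\tau_k)|\leq13D/64\leq1/2 . \]
It follows that $|z(\tau_k)-1|\geq D/32$. Proposition \ref{prop:disjoint} now
gives (\ref{eq:three}) with $J=\{1,\dots,n\}$ and $\eta=D$.
\end{proof}

\subsection*{Proof of the strip theorem}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
We prove (\ref{eq:goal}), starting from
\begin{equation}\label{eq:w}
w=\gamma\re(z-1)-\beta\im z .
\end{equation}
Suppose first that $|\gamma|D\leq10^6\delta$. By (\ref{eq:diam}) the first term
in (\ref{eq:w}) has norm $O(\delta)$. Hence
$\|\beta\im z\|_\infty\lesssim\delta$, and Theorem \ref{thm:real} gives
$\|\beta\im z\|\lesssim\delta$. This proves (\ref{eq:goal}).

Now suppose that $|\gamma|D>10^6\delta$, and take $J$ and $\eta$ from
Proposition \ref{prop:three}. Then $\eta\leq1/10$ and $\eta\leq D$. Let $L$ be
given by Proposition \ref{prop:log}, with $L=0$ if $J$ is empty. Write
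$\ell_L=x+\I\theta$ with $x$ and $\theta$ real linear functions. Proposition
\ref{prop:extend} applies to every real linear combination of $\re L$ and
$\im L$. In particular $\|x\|,\|\theta\|\lesssim\eta$. We have
\[ z=p\,e^{x+\I\theta}, \]
where $p$ is a product function whose matrix has all entries equal to $1$ on
$J\times J$. Note that $p=1$ on $S_J$, and that $\|p-1\|\lesssim D$ by
(\ref{eq:diam}).

We need a better bound for $\theta$. On $S_J$ we have
$|\theta|\lesssim|\im z|\leq\eta$, and (\ref{eq:w}) gives
$|\beta\im z|\leq\delta+|\gamma|\eta$. Since $|\beta|+|\gamma|\geq1$, we get
$|\theta|\lesssim\delta+|\gamma|\eta$ on $S_J$. By Proposition \ref{prop:extend}
and (\ref{eq:three}),
\begin{equation}\label{eq:theta}
D\,\|\theta\|\lesssim D\delta+|\gamma|D\eta\lesssim\delta .
\end{equation}

Expanding $e^{-x}w=\re(\omega pe^{\I\theta})-\gamma e^{-x}$, we find
\begin{equation}\label{eq:split}
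e^{-x}w=f+(\gamma x-\beta\theta)+g
\end{equation}
with $f=\re(\omega(p-1))$ and
\[ g=\gamma(\cos\theta-e^{-x}-x)+\beta(\theta-\sin\theta)
     +\re\bigl(\omega(p-1)(e^{\I\theta}-1)\bigr). \]
By (\ref{eq:three}) and (\ref{eq:theta}),
\[ \|g\|\lesssim|\gamma|\eta^2+\eta^2\|\theta\|+D\|\theta\|\lesssim\delta . \]
On $S_J$ we have $f=0$, so (\ref{eq:split}) shows that
$|\gamma x-\beta\theta|\lesssim\delta$ there. Proposition \ref{prop:extend} then
gives $\|\gamma x-\beta\theta\|\lesssim\delta$.

Using (\ref{eq:split}) on all of $S_n$, we now obtain
$\|f\|_\infty\lesssim\delta$. The function $f$ is a linear combination of $p$,
$\overline p$ and $1$, so $\|f\|\lesssim\delta$ by Proposition \ref{prop:core}.
All three terms on the right of (\ref{eq:split}) therefore have norm
$O(\delta)$. Since $\|e^x\|\lesssim1$, we conclude that $\|w\|\lesssim\delta$.
\end{proof}

\subsection*{Some questions}

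Besides the value $C=1$, the argument leaves the following points open.

\begin{question}
Does the dilation factor in Theorem \ref{thm:main} tend to $1$ as
$\operatorname{diam}P/\max|z_\sigma|$ tends to $0$, uniformly in $n$ and in the
shape of $P$? Theorem \ref{thm:quadratic} gives this when the inradius of $P$ is
at least a fixed multiple of its diameter.
\end{question}

\begin{question}
Does Theorem \ref{thm:strip} hold for matrices of rank $r$, with a constant that
depends only on $r$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMP}
N.~Bebiano, J.~K.~Merikoski and J.~da Provid\^encia, On a conjecture of
G.~N.~de Oliveira on determinants, Linear Multilinear Algebra 20 (1987).

\bibitem{BF}
T.~Bonnesen and W.~Fenchel, Theorie der konvexen K\"orper, Springer, 1934.

\bibitem{Drury92}
S.~W.~Drury, A counterexample to a question of Merikoski and Virtanen on the
compounds of unitary matrices, Linear Algebra Appl. (1992).

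\bibitem{Drury06}
S.~W.~Drury, Essentially Hermitian matrices revisited, Electron. J. Linear
Algebra 15 (2006).

\bibitem{Drury07}
S.~W.~Drury, OMC for scalar multiples of unitaries, Linear Algebra Appl. 422
(2007).

\bibitem{Fiedler}
M.~Fiedler, Bounds for the determinant of the sum of Hermitian matrices, Proc.
Amer. Math. Soc. 30 (1971), 27--31.

\bibitem{Huang}
H.~Huang, The Marcus--de Oliveira conjecture for one spectrum on a circle or a
line, arXiv:2612.30246 (2026).

\bibitem{Marcus}
M.~Marcus, Derivations, Pl\"ucker relations, and the numerical range, Indiana
Univ. Math. J. 22 (1973), 1137--1149.

\bibitem{MV}
J.~K.~Merikoski and A.~Virtanen, Some notes on de Oliveira's determinantal
conjecture, Linear Algebra Appl. 121 (1989), 345--352.

\bibitem{Oliveira}
G.~N.~de Oliveira, Normal matrices (research problem), Linear Multilinear
Algebra 12 (1982), 153--154.

\bibitem{Schrijver}
A.~Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer,
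2003.

\bibitem{Varopoulos}
N.~Th.~Varopoulos, Tensor algebras and harmonic analysis, Acta Math. 119 (1967),
51--112.

\bibitem{Zheng}
Zheng, The Marcus--de Oliveira conjecture for $n=4$, preprint, October 2026, as
reported in \cite{Huang}.

\end{thebibliography}

\end{document}
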